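# Hartree–Fock Phase Diagram of the Randomly Confined Bose Gas without Replicas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hartree–Fock equations of a three-dimensional Bose gas in a bounded random potential are analyzed with no approximation of the disorder. For every positive temperature, coupling and disorder strength we prove that three phases occur: a gapped normal gas, a gapless Bose glass with exponentially decaying correlations, and a condensed phase. The gap of the normal gas is found exactly. In the glass the density of states is essentially singular, and the Edwards–Anderson order parameter vanishes. The onset of condensation is located asymptotically in two limits.

*Keywords:* Bose gas; quenched disorder; Hartree–Fock theory; Bose glass; Griffiths phase; Lifshitz tails.

## 1. Introduction

Helium in porous glass [Wong et al., 1990] and cold atoms in speckle fields [Lye et al., 2005] realize the dirty boson problem [Fisher et al., 1989]. Weak disorder in a condensate can be treated perturbatively [Huang & Meng, 1992]. To reach the uncondensed phases, Graham & Pelster [2009] applied a Gaussian factorization to both the interaction and the replica-averaged disorder. They found a Bose glass with Edwards–Anderson order and a density of states proportional to $\sqrt E$. Their theory was later extended to traps [Khellil & Pelster, 2015].

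Factorizing the disorder discards its rare regions, whose role has been discussed heuristically. The Hartree potential should screen them and prevent condensation into localized states [Hertz et al., 1979; Lee & Gunn, 1990]. For random magnets with infinitely many components they should produce a Griffiths phase with spectral density $e^{-c/E}$ [Bray & Moore, 1982; Bray, 1987]. At low density, coherence should arise by tunneling between them [Falco et al., 2009].

The rigorous results known to us concern other regimes. They cover one dimension [Seiringer & Warzel, 2016], interactions scaled with the particle number [Boccato et al., 2026], weakly coupled lattice fermions in Hartree–Fock theory [Ducatez, 2016; Matos & Schenker, 2019], and the clean gas [OpenAI, 2026].

Here we keep the Hartree–Fock approximation for the interaction and treat the disorder exactly. We set $\hbar=k_B=1$, take the mass to be $1/2$, and write $\beta=1/T$. The gas lives on a three-dimensional torus of side $L$, divided into cubic cells of side $a$. The restrictions of the potential to the cells are independent and identically distributed, with $0\le V\le v$. We assume that $V$ is not almost surely zero, and that for each $\varepsilon>0$ there is a positive probability that $V\le\varepsilon$ on a cell. For each realization we study

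$$
h=-\Delta+W>0,\qquad W=V-\mu+2gn,\qquad \gamma=\frac1{e^{\beta h}-1},\qquad n(x)=\gamma(x,x). \tag{1}
$$

A bar denotes the disorder average, and $\bar V$ is also averaged over a cell. The condensate density $n_0$ and the Edwards–Anderson parameter $q$ are volume-averaged versions of those of Graham & Pelster:

$$
n_0=L^{-6}\iint\overline{\gamma(x,y)},\qquad (q+n_0)^2=L^{-6}\iint\overline{\gamma(x,y)^2}. \tag{2}
$$

Let $E_0\le E_1\le\dots$ be the eigenvalues of $h$, and let $N(E)=L^{-3}\,\overline{\#\{j:E_j\le E\}}$. The ideal-gas density is $\nu(E)=\sum_{j\ge1}(4\pi j\beta)^{-3/2}e^{-j\beta E}$. We put $n_c=\nu(0)$ and $\hat\mu=\mu-2gn_c$. Define $w(s)=0$ for $s\le0$, and for $s>0$ let $w(s)$ solve

$$
w+2g\,[n_c-\nu(w)]=s. \tag{3}
$$

Then $w(-\hat\mu)$ is the Hartree–Fock gap of the clean gas.

Throughout, $C$ and $c$ are positive constants independent of $L$ and of the realization. We call the gas *condensed* if $\liminf_{L\to\infty}n_0>0$. We call it *localized* if, for all large $L$,

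$$
\overline{\gamma(x,y)}\le Ce^{-c|x-y|},\qquad N(E)\le Ce^{-c/E}\quad(0<E\le1). \tag{4}
$$

Let $\mu_-$ be the largest number such that the gas is localized for all $\hat\mu<\mu_-$. Let $\mu_+$ be the smallest number such that it is condensed for all $\hat\mu>\mu_+$. Clearly $\mu_-\le\mu_+$.

**Theorem.** *Let $g,T>0$.*

*(a) Equation (1) has exactly one solution. Its mean density is nondecreasing and Lipschitz in $\mu$, with constant $1/2g$. For large $L$ one has $(q+n_0)^2\le Cn_0$.*

*(b) As $L\to\infty$, $E_0\to w(-\hat\mu)$ in probability. For $\hat\mu\ge0$ one has $\liminf_L N(E)>0$ for every $E>0$.*

*(c) $0<\mu_-\le\mu_+\le\max(2v,\,Cg^2T^2)$, with an absolute constant $C$.*

*(d) Fix $T$, $a$ and the law of $V/v$. Let $v\to0$ with $g=o(\sqrt v)$ and $g\ge v^k$ for some fixed $k$. Then $\mu_\pm=\bar V\,(1+o(1))$.*

*(e) Fix the law of $V$, and suppose that $V$ vanishes on a cell with positive probability. Let $g$ and $T$ be bounded and $gT$ be small enough. Then*

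$$
c\,[\ln\ln(1/gT)]^{-2/3}\le\mu_-\le\mu_+\le C\,[\ln\ln(1/gT)]^{-2/3}.
$$

*For each $\hat\mu$ with $C/\ln^2(gT)\le\hat\mu<\mu_-$ there is $C'$ such that $\liminf_L N(E)\ge e^{-C'/E}$ for small $E$.*

Thus $\hat\mu<0$ is a normal gas, $0\le\hat\mu<\mu_-$ is a Bose glass, and $\hat\mu>\mu_+$ is condensed.

## 2. Variational Method

In a gauge-invariant Gaussian state the contact interaction $\frac g2\int\psi^{*2}\psi^2$ has expectation $g\int n^2$. Equation (1) is the stationarity condition for the free energy among such states. A condensate appears as a macroscopically occupied orbital, so no background field is needed.

We solve (1) through the dual functional

$$
J[W]=T\,\mathrm{Tr}\ln\big(1-e^{-\beta(-\Delta+W)}\big)-\frac1{4g}\|W-V+\mu\|_2^2 . \tag{5}
$$

It is defined on the open convex set of real $W\in L^2$ with $-\Delta+W>0$. The first term is the trace of a concave function, hence concave, and its gradient is $n$. So $J$ is strictly concave, and its critical points are the solutions of (1).

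Both terms of $J$ are nonpositive. Along a maximizing sequence, $W$ therefore stays bounded in $L^2$ and $E_0$ stays away from zero. Pass to a weakly convergent subsequence. Since $H^1\subset L^4$ is compact, every eigenvalue converges, and Fatou's lemma shows that the limit is a maximizer. This gives existence and uniqueness. In three dimensions an $L^2$ potential has a bounded, continuous, positive heat kernel [Simon, 1982]. Hence $n$ and $W$ are bounded and $\gamma(x,y)\ge0$.

For two solutions at $\mu$ and $\mu'$, concavity gives $\langle W-W',n-n'\rangle\le0$, that is,

$$
2g\|n-n'\|_2^2\le(\mu-\mu')\int(n-n').
$$

The Cauchy–Schwarz inequality now gives the Lipschitz bound in (a). The same argument shows that the solution depends continuously on $V$.

## 3. Hartree–Fock Mean-Field Inequalities

### 3.1. A uniform bound on the mean field

Let $p_t$ be the heat kernel of $\mathbb R^3$ and $p_t^L$ its periodization, so that $0\le p^L_t(0)-p_t(0)\le CL^{-3}$. For any $K\ge\max(\|W\|_\infty,L^{-2})$, the Feynman–Kac formula gives

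$$
e^{-Kt}p_t^L(x-y)\le e^{-th}(x,y)\le e^{Kt}p^L_t(x-y). \tag{6}
$$

We split $\gamma=\sum_{j\ge1}e^{-j\beta h}$ at $j\beta=2/K$. Put $F(E)=\sum_{j\beta>2/K}e^{-j\beta E}$ and $\rho(x)=F(h)(x,x)$. All constants in this subsection are absolute. By (6),

$$
|n-\rho-n_c|\le C\sum_{j\beta\le2/K}\big[K(j\beta)^{-1/2}+L^{-3}\big]+C\sum_{j\beta>2/K}(j\beta)^{-3/2}\le CT\sqrt K. \tag{7}
$$

If $t_1$ is the first multiple of $\beta$ exceeding $2/K$, then

$$
E\,F(E)=\frac{E\,e^{-(t_1-\beta/2)E}}{2\sinh(\beta E/2)}\le Te^{-E/K}. \tag{8}
$$

Next we use a differential inequality of the type introduced by Hoffmann-Ostenhof & Hoffmann-Ostenhof [1977]. With real eigenfunctions $\phi_j$ of $h$,

$$
-\tfrac12\Delta\rho+W\rho=\sum_jF(E_j)\big(E_j\phi_j^2-|\nabla\phi_j|^2\big)\le Te^{-h/K}(x,x)\le CTK^{3/2}.
$$

By (7), $W\ge2g\rho-A$ with $A=|\hat\mu|+CgT\sqrt K$. Let $\rho_1$ be the positive root of $(2g\rho_1-A)\rho_1=CTK^{3/2}$. Testing the inequality against $(\rho-\rho_1)_+$ shows that $\rho\le\rho_1$. Therefore

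$$
\|W\|_\infty\le v+2|\hat\mu|+CgT\sqrt K+C(gT)^{1/2}K^{3/4}.
$$

Choose $K=\max(\|W\|_\infty,L^{-2})$ and apply Young's inequality. For $L^{-2}\le v$ we find that we may take

$$
K=C\,(v+|\hat\mu|+g^2T^2), \tag{9}
$$

or any larger number. Consequently

$$
0\le\gamma(x,y)\le\sqrt{n(x)n(y)}\le n_*:=n_c+K/g .
$$

This gives $(q+n_0)^2\le n_*n_0$ and completes (a).

For later use let $G=h^{-1}$ and $\eta_x=e^{-h/2K}(x,\cdot)$. Equations (7) and (8) give

$$
n(x)\le n_c+CT\sqrt K+T\langle\eta_x,G\eta_x\rangle. \tag{10}
$$

### 3.2. The screening inequality

The mean field depends nonlocally on $V$, so its values in distant regions are not independent. The following bound lets us return to the independent variables. For every real normalized $f\in H^1$,

$$
\langle f,hf\rangle\ \ge\ w\big(\langle f,(-\Delta+V)f\rangle-\hat\mu\big). \tag{11}
$$

To prove it we use boosted trial functions, as in Feynman [1954] and Kirsch & Simon [1987]. Let $E=\langle f,hf\rangle$, and let $f_k=fe^{ik\cdot x}$ with $k\in(2\pi/L)\mathbb Z^3$. Since $f$ is real, $\langle f_k,hf_k\rangle=E+k^2$. The Bose function is convex, so Parseval's identity and Jensen's inequality give

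$$
\int f^2n=L^{-3}\sum_k\langle f_k,\gamma f_k\rangle\ge L^{-3}\sum_k\frac1{e^{\beta(E+k^2)}-1}=\sum_{j\ge1}e^{-j\beta E}p^L_{j\beta}(0)\ge\nu(E).
$$

Inserting this into (1) yields $E+2g[n_c-\nu(E)]\ge\langle f,(-\Delta+V)f\rangle-\hat\mu$. The left side increases with $E$, which proves (11).

Comparing the sum with an integral gives $n_c-\nu(E)\le T\sqrt E/4\pi$. Hence, for $s>0$,

$$
w(s)\ge\min\{s/2,\ (\pi s/gT)^2\}. \tag{12}
$$

## 4. Phase Diagram

We derive one criterion for condensation and one for localization. Both involve only the lowest Dirichlet eigenvalue $\mathcal E$ of the noninteracting operator $-\Delta+V$ in a box. For a cube of side $\ell$ we denote it by $\mathcal E_\ell$.

### 4.1. Condensed phase

We need a random network in which all effective resistances are bounded. The construction follows ideas of Chayes et al. [1988] and Grimmett et al. [1993].

**Lemma.** *There are absolute constants $m,p_1,R_0$ with the following property. Let the sites of $\{1,\dots,m^k\}^3$ be independently open with probability at least $1-p_1$. Then there is a set $S$ of open sites, with $\overline{|S|}\ge m^{3k}/2$, such that for every $u:S\to\mathbb R$ and all $b,b'\in S$,*

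$$
|u_b-u_{b'}|^2\le R_0\,\mathcal N(S). \tag{13}
$$

*Here $\mathcal N(Q)$ is the sum of the squared differences of $u$ over nearest-neighbor edges of $S\cap Q$. If all sites are open, $S$ is the whole cube.*

*Proof.* Subdivide hierarchically, so that each cube of side $m^{j+1}$ has $m^3$ children. Call a site sound if it is open. Call a larger cube sound if at most one of its children is unsound. The probabilities $\pi_j$ of being unsound obey $\pi_{j+1}\le m^6\pi_j^2$, so $p_1=m^{-6}/4$ gives $\sum_j\pi_j\le1/2$. Call a cube retained if it and all its ancestors are sound, and let $S$ be the set of retained sites. Then $\overline{|S|}\ge m^{3k}/2$.

For a retained cube $Q$, define $u_Q$ recursively as the average over its children. An unsound child is assigned the value of an adjacent sibling. Let $r_j$ be the best constant in $|u_Q-u_{Q'}|^2\le r_j\,\mathcal N(Q\cup Q')$ for adjacent retained cubes of side $m^j$. Then $r_0\le1$.

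The children of two adjacent retained cubes form a $2m\times m\times m$ box. Summing along lines shows that $|u_Q-u_{Q'}|^2$ is at most $1/m$ times the sum of squared differences over the edges of this box. At most 12 of these edges touch an unsound child. The difference across such an edge is one between two retained children lying in a sub-box with sides between 2 and 4. This sub-box stays connected when two vertices are removed, so they are joined by a path of fewer than 64 retained children.

Keeping only edges between retained children thus costs a factor of at most $1+12\cdot64=769$. Each child has at most six neighbors, so $r_{j+1}\le6\cdot769\,r_j/m$. With $m=24\cdot769$ we get $r_j\le4^{-j}$.

The retained children of a retained cube are connected. The value of a retained cube of side $m^j$ therefore differs from that of its parent by at most $m^32^{-j}\mathcal N(S)^{1/2}$. Summing over $j$ proves (13). ∎

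**Proposition 1.** *There is an absolute constant $C_1$ such that the following holds. Let $v\le1$, $0<\delta\le\hat\mu\le2$, $\ell\ge1$ and*

$$
gT\le\delta\,e^{-C_1\ell}.
$$

*Call a cube of side $\ell$ a well if $\mathcal E\le\hat\mu-\delta$. Suppose that every cube is a well, or that $\ell$ is a multiple of $a$ and $\mathbb P(\mathcal E_\ell\le\hat\mu-\delta)\ge1-p_1$. Then the gas is condensed.*

*Proof.* By (9) we may take $K$ to be an absolute constant. Place in the torus the largest possible cube made of $m^{3k}$ blocks of side $\ell$. Let $S$ be the set of wells given by the Lemma, so that $\overline{|S|}\ge c(L/\ell)^3$.

*Each well has a large local Green function.* If $f$ is the Dirichlet ground state of a well $b$, then

$$
0\le\langle f,hf\rangle\le-\delta+2g\int f^2(n-n_c).
$$

So $n(x_b)-n_c\ge\delta/2g$ at some point $x_b\in b$. Write $\eta_b=\eta_{x_b}$. For $C_1$ large, (10) gives

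$$
\langle\eta_b,G\eta_b\rangle\ge D:=\delta/(4gT). \tag{14}
$$

*The wells are mutually coherent.* Let $\phi>0$ be the ground state of $h$. Since $0<E_0\le K$, Harnack's inequality [Gilbarg & Trudinger, 2001, Theorem 8.20] gives $\phi(x)\le e^{C(1+|x-y|)}\phi(y)$. Define

$$
\Phi_b=\langle\eta_b,\phi\rangle=e^{-E_0/2K}\phi(x_b),\qquad P_b=\eta_b\phi/\Phi_b,\qquad z_b=G^{1/2}\eta_b/\Phi_b .
$$

Here $P_b$ is a probability density. The ground-state representation gives $\langle\phi u,h\,\phi u\rangle\ge\mathcal D(u):=\int\phi^2|\nabla u|^2$. Hence

$$
\|z_b-z_{b'}\|\le\sup_u\frac{|\int(P_b-P_{b'})u|}{\mathcal D(u)^{1/2}} .
$$

Let $\Phi_*=\min_{b\in S}\Phi_b$, and let $u_b$ be the Lebesgue mean of $u$ on $b$. On all blocks of $S$ we have $\phi\ge e^{-C\ell}\Phi_*$. The Poincaré inequality on pairs of adjacent blocks, together with (13), gives

$$
|u_b-u_{b'}|\le e^{C\ell}\Phi_*^{-1}\mathcal D(u)^{1/2}\qquad(b,b'\in S).
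$$

The same bound holds for $|\int P_bu-u_b|$. To see this, lift to $\mathbb R^3$. By (6) and Harnack's inequality, $P_b\le Ce^{Cr-cr^2}$ at distance $r$ from $x_b$. On the ball of radius $r\ge2\ell$ around $x_b$, the Poincaré and Harnack inequalities bound $\int|u-u_b|$ by $e^{Cr}\Phi_b^{-1}\mathcal D(u)^{1/2}$. Summing over unit shells proves the claim.

Thus $\|z_b-z_{b'}\|\le e^{C\ell}/\Phi_*$ throughout $S$. At the block where $\Phi_*$ is attained, (14) shows that the vector $z_*$ has norm at least $\sqrt D/\Phi_*$. For $C_1$ large, all the $z_b$ therefore lie within distance $\|z_*\|/4$ of $z_*$. Their mutual angles are below $\pi/3$, and so

$$
\langle\eta_b,G\eta_{b'}\rangle\ge D/2\qquad(b,b'\in S). \tag{15}
$$

*Long-range order.* By (6), $\psi=\sum_{b\in S}\eta_b$ satisfies $0\le\psi\le C$ and $\|\psi\|^2\le C|S|$. The kernel of $\gamma$ is nonnegative, and $\gamma\ge TG-\frac12$ as operators. Therefore

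$$
\iint\gamma(x,y)\ge c\langle\psi,\gamma\psi\rangle\ge c\big(\delta|S|^2/8g-C|S|\big).
$$

Averaging gives $\liminf_L n_0\ge c\,\delta/(g\ell^6)$. ∎

### 4.2. Normal gas and the closing of the gap

We now prove (b). Since $-\Delta+V\ge0$, inequality (11) gives $E_0\ge w(-\hat\mu)$ for every realization.

For the converse, fix $E>w(-\hat\mu)$. By (3), $V_0:=E+\mu-2g\nu(E)$ is positive. We compare $h$ with $h'=-\Delta+E$, whose density is $\nu(E)+o(1)$ as $L\to\infty$. Put $\xi=W-E$ and $\mathcal G_\tau=e^{-\tau h}/(1-e^{-\beta h})$, and define $\mathcal G'_\tau$ likewise from $h'$.

Matrix elements between eigenfunctions of $h$ and $h'$ show that

$$
\gamma-\gamma'=-\int_0^\beta\mathcal G_\tau\,\xi\,\mathcal G'_{\beta-\tau}\,d\tau .
$$

Equation (1) therefore becomes

$$
\xi+2g\Pi\xi=V-V_0+o(1),\qquad \Pi(x,y)=\int_0^\beta\mathcal G_\tau(x,y)\,\mathcal G'_{\beta-\tau}(y,x)\,d\tau. \tag{16}
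$$

The operator $\Pi$ is positive, being an integral of pointwise products of positive definite kernels. Moreover,

$$
0\le\mathcal G_\tau(x,y)\le e^{\beta K}p^L_\tau(x-y)+n_*,\qquad \mathcal G'_\tau(x,y)=\sum_{j\ge0}e^{-(\tau+j\beta)E}p^L_{\tau+j\beta}(x-y).
$$

Treating $\tau<\beta/2$ and $\tau>\beta/2$ separately, we obtain $0\le\Pi(x,y)\le\Pi_0(x-y)$ with $\int|z|\,\Pi_0(z)\,dz\le C$. For a cube $Q$ of side $R$ this gives $\int_Q\int_{Q^c}\Pi\le CR^2$.

Suppose that $V\le\varepsilon$ on $Q$. Multiply (16) by $1_Q\xi$, integrate, and drop the two nonnegative quadratic terms. This leaves

$$
V_0\int_Q\xi\le C(\varepsilon+o(1))R^3+CR^2 .
$$

Now take a trial function that vanishes outside $Q$ and equals one in $Q$ apart from a unit boundary layer. Its Rayleigh quotient for $h$ is at most $E+C(\varepsilon+R^{-1}+o(1))$. For any fixed $\varepsilon$ and $R$, disjoint cubes of this kind occur with positive density. Part (b) follows from the min–max principle.

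### 4.3. Bose glass

**Proposition 2.** *There are absolute constants $p_2>0$ and $C_2\ge1$ such that the following holds. Let $\ell\ge6$ be a multiple of $a$, let $E_*>\hat\mu$, and put*

$$
\kappa^2=w(E_*-\hat\mu),\qquad B=C_2(1+K)(1+\beta)(1+n_*\ell^3).
$$

*If $\mathbb P(\mathcal E_{6\ell}<E_*)\le p_2$ and $\kappa\ell\ge8\ln(100B)$, then the gas is localized.*

*Proof.* Partition the torus by a rectangular grid into blocks made of cells, with sides between $\ell$ and $2\ell$. Write $b\sim b'$ if two blocks touch, and $|b-b'|$ for the resulting graph distance. Let $b^+$ be the union of $b$ and its 26 neighbors.

Call $b$ good if $\mathcal E(b^+)\ge E_*$, and bad otherwise. Blocks at distance three or more are independent, so any $j$ given blocks are all bad with probability at most $p_2^{j/125}$. If $b$ is good, (11) gives $h\ge\kappa^2$ on $H_0^1(b^+)$.

For a set $\mathcal S$ of blocks, let $G_{\mathcal S}$ be the inverse of $h$ with Dirichlet conditions on $\mathcal S$, extended by zero. Put $\Gamma^{\mathcal S}(b,b')=\|1_bG_{\mathcal S}1_{b'}\|$ and $\Gamma=\Gamma^\emptyset$. As operators, $0\le G_{\mathcal S}\le G\le\beta(1+\gamma)$. Hence

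$$
\|1_{b^+}G_{\mathcal S}1_{b'^+}\|\le\beta\big(1+n_*(6\ell)^3\big)\le B \tag{17}
$$

for all $b,b'$ and every realization. This bound replaces the Wegner estimate of localization theory.

*Removing one block.* Let $b\notin\mathcal S$. Let $f$ be supported in a block $b_*$ with $|b-b_*|\ge2$, and put $u=G_{\mathcal S\cup b}f$. Choose a smooth cutoff $\theta$ that vanishes within distance 1 of $b$ and equals one beyond distance 2. Then

$$
G_{\mathcal S}f=\theta u-G_{\mathcal S}[h,\theta]u. \tag{18}
$$

For Lipschitz $\zeta$ supported in $b^+$, testing the equation for $u$ against $\zeta^2u$ gives

$$
\langle\zeta u,h\,\zeta u\rangle=\|u\nabla\zeta\|^2. \tag{19}
$$

With $W\ge-K$, this implies $\|[h,\theta]u\|\le C\sqrt{1+K}\,\|1_Uu\|$, where $U$ is the set of points within distance 3 of $b$.

If $b$ is good, we follow Agmon [1982] and take $\zeta=\exp[\frac\kappa2(\ell-\mathrm{dist}(x,b))_+]-1$. Then $|\nabla\zeta|\le\frac\kappa2(\zeta+1)1_{b^+}$, so (19) gives $\|\zeta u\|\le\|1_{b^+}u\|$. It follows that $\|1_Uu\|\le2e^{-\kappa\ell/4}\|1_{b^+}u\|$.

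Combining these bounds with (17) and (18), we obtain

$$
\Gamma^{\mathcal S}(b,b_*)\le\alpha(b)\sum_{b'\sim b}\Gamma^{\mathcal S\cup b}(b',b_*),\qquad \alpha(b)=\begin{cases}Be^{-\kappa\ell/4}&b\text{ good},\\ B&b\text{ bad}.\end{cases}
$$

Iteration gives a self-avoiding expansion of the kind used by Aizenman & Molchanov [1993]:

$$
\Gamma^{\mathcal S}(b,b_*)\le B\sum_{b_0,\dots,b_k}\ \prod_{i<k}\alpha(b_i). \tag{20}
$$

The sum runs over self-avoiding paths outside $\mathcal S$ that start at $b_0=b$ and stop on first reaching $b_*^+$.

*Removing the bad neighborhood.* Fix a block $o$. Among connected sets of blocks containing $o$, let $\mathcal A$ maximize the number of bad blocks minus the number of good ones. Comparison with $\{o\}$ shows that $\mathcal A$ has at least $(|\mathcal A|-1)/2$ bad blocks. There are at most $71^k$ connected sets of size $k$ containing $o$. For $p_2$ small enough, therefore,

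$$
\mathbb P(|\mathcal A|=k)\le142^k\,p_2^{(k-1)/250}\le Ce^{-k}. \tag{21}
$$

Let $\partial\mathcal A$ be the set of blocks outside $\mathcal A$ that touch it. Consider a self-avoiding path outside $\mathcal A$ that starts in $\partial\mathcal A$. By maximality, at least half the blocks of each initial segment are good. Its weight in (20) is thus at most $(Be^{-\kappa\ell/8})^k\le100^{-k}$. There are at most $26^k$ paths with $k$ steps, and $0.26<1/e$. Hence

$$
\Gamma^{\mathcal A}(b,b_*)\le Ce^{-|b-b_*|}\qquad(b\in\partial\mathcal A).
$$

For $b_*\notin\mathcal A\cup\partial\mathcal A$, apply (18) with $\mathcal S=\emptyset$ and with $\mathcal A$ in place of $b$. Using (17) and (19) block by block gives $\Gamma(o,b_*)\le C\sum_{b\in\partial\mathcal A}\Gamma^{\mathcal A}(b,b_*)$. For the remaining $b_*$ we use (17) directly. In all cases,

$$
\Gamma(o,b_*)\le C\sum_{b\in\mathcal A}e^{-|b-b_*|}. \tag{22}
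$$

*Decay of correlations.* The right side of (22) is at most $C|\mathcal A|e^{|\mathcal A|/2}e^{-|o-b_*|/2}$. By (21), $\overline{\Gamma(o,b_*)}\le Ce^{-|o-b_*|/2}$.

To pass to $\gamma$, write $G=(1+\gamma)\int_0^\beta e^{-th}dt$. All kernels here are nonnegative, and (6) gives $\int_0^\beta e^{-th}1_b\,dt\ge c\,1_b$. Hence $\langle1_o,\gamma1_b\rangle\le C\,\Gamma(o,b)$. The identity

$$
\gamma=e^{-\beta h}+e^{-2\beta h}+e^{-\beta h}\gamma e^{-\beta h}
$$

and the Gaussian bound (6) turn this into the pointwise estimate in (4).

*Density of states.* Let $X$ be the function equal to $X_o=\sum_b\Gamma(o,b)$ on each block $o$. By (22), $X_o\le C|\mathcal A|$, so $X_o$ has an exponential tail. The Schur test gives $G\le X$, and thus $h\ge1/X$. This is a block version of the landscape bound of Arnold et al. [2016].

We also have $h\ge-\Delta-K$. For $E\le K/2$, combine the two bounds with weights $1-E/K$ and $E/K$:

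$$
h-E\ge\frac EK(-\Delta)+\frac1{2X}-2E .
$$

Impose Neumann conditions between the blocks. A block with $X_o<1/4E$ contributes no nonpositive eigenvalue. Any other block contributes at most the number of its free Neumann eigenvalues not exceeding $2K$. Therefore

$$
N(E)\le C\max_o\mathbb P(X_o\ge1/4E)\le Ce^{-c/E}.
$$

For $K/2<E\le1$, the bound $h\ge-\Delta-K$ suffices. ∎

### 4.4. Phase boundaries

It remains to estimate $\mathcal E_\ell$, which we do by the standard Lifshitz-tail method [Kirsch & Martinelli, 1983]. Let $0\le Y\le y\le r^{-2}$ be a potential on a cube of side $r$, with spatial mean $\langle Y\rangle$. If a normalized function has a component of norm $s$ orthogonal to the constants, its energy is at least $\pi^2s^2/r^2+(1-s^2)\langle Y\rangle-2ys$. With Neumann conditions, therefore,

$$
-\Delta+Y\ge\langle Y\rangle-y^2r^2/8. \tag{23}
$$

There are $\vartheta,v_0>0$ such that $V\ge v_0$ on a mean volume fraction at least $2\vartheta$. Take $Y=\min(V,\vartheta r^{-2})$ with $r$ a large multiple of $a$. By Hoeffding's inequality, $\langle Y\rangle\ge\vartheta^2r^{-2}$ except with probability $e^{-cr^3}$. Covering a larger cube by such cubes, with $r^3$ a large multiple of $\ln\ell$, we obtain

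$$
\mathbb P\big(\mathcal E_{6\ell}<c(\ln\ell)^{-2/3}\big)\to0\qquad(\ell\to\infty). \tag{24}
$$

We shall also change the unit of length. Multiplying all energies by $s$ multiplies lengths by $s^{-1/2}$ and $gT$ by $s^{1/2}$.

*Proof of (c).* For $\hat\mu<0$, Proposition 2 applies with $E_*=0$ and large $\ell$. Next take $E_*=c(\ln\ell)^{-2/3}$ from (24), and let $0\le\hat\mu\le E_*/2$. Then $\kappa\ge cE_*$ by (12), while $B\le C\ell^3$. Proposition 2 applies once $\ell$ is large, so $\mu_->0$.

For $\hat\mu\ge2v$, choose units in which $\hat\mu=2$. Every cube of side 8 then has $\mathcal E\le3\pi^2/64+1<3/2$. Proposition 1 applies with $\delta=1/2$ as soon as $gT$ is below an absolute constant. In the original units this reads $\hat\mu\ge Cg^2T^2$.

*Proof of (d).* Fix a small $\varepsilon>0$. Choose multiples of $a$ with $r\sim v^{-1/4}$ and $\ell\sim v^{-1}$. Inequality (23) with $Y=V$ and Hoeffding's inequality give

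$$
\mathbb P(\mathcal E_{6\ell}<\bar V-2\varepsilon v)\le C\ell^3e^{-cr^3}\to0 .
$$

For $0\le\hat\mu\le\bar V-3\varepsilon v$ we have $\kappa\ge c\sqrt v$ by (12), and $\ln B=O(\ln(1/v))$. Proposition 2 gives $\mu_-\ge\bar V-3\varepsilon v$.

For the upper bound choose units in which $v=1$. Then $a\to0$ and $gT\to0$. Take a bounded multiple $\ell$ of $a$ with $3\pi^2/\ell^2\le\varepsilon$. Use the free Dirichlet ground state as a trial function. By the law of large numbers, $\mathcal E_\ell\le\bar V+2\varepsilon$ with probability tending to one. Proposition 1 with $\delta=\varepsilon$ covers $\bar V+3\varepsilon\le\hat\mu\le2$, and (c) covers larger $\hat\mu$. Letting $\varepsilon\to0$ proves (d).

*Proof of (e).* Choose fixed units with $v=1$. For $0\le\hat\mu\le1$ we have $B\le C\ell^3/gT$. The first argument in the proof of (c) therefore works with $\ell\sim\ln^2(1/gT)$. This gives the lower bound on $\mu_-$.

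With probability tending to one, a cube of side $\ell$ contains a cube of side $c(\ln\ell)^{1/3}$ on which $V=0$. In that case $\mathcal E_\ell\le\delta:=C(\ln\ell)^{-2/3}$. With $\ell\sim\ln(1/gT)/2C_1$, Proposition 1 covers $2\delta\le\hat\mu\le2$, and (c) covers larger $\hat\mu$. This gives the upper bound on $\mu_+$.

Finally let $C/\ln^2(gT)\le\hat\mu<\mu_-$, with $C$ large. Take $\delta=\hat\mu/2$, and let $\ell$ be the smallest multiple of $a$ with $3\pi^2/\ell^2\le\delta$. Then $gT\le\delta e^{-C_1\ell}$, and every block on which $V=0$ is a well. From here on, constants may depend on $\hat\mu$, $g$ and $T$.

Tile the torus, up to a remainder, by cubes of $M=m^{3k}$ blocks. Each is free of potential with probability at least $e^{-CM}$. In such a cube $Q$, the derivation of (15) applies with $S=Q$. Hence $\psi_Q=M^{-1/2}\sum_{b\in Q}\eta_b$ satisfies

$$
\langle\psi_Q,G\psi_Q\rangle\ge DM/2,\qquad\|\psi_Q\|^2\le C .
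$$

Put $E=4C/DM$. The eigenvalues above $E$ contribute at most $DM/4$ to the first expression, so those up to $E$ contribute at least $DM/4$. The Cauchy–Schwarz inequality and (6) give $\sum_Q\langle\psi_Q,f\rangle^2\le C\|f\|^2$ for every $f$. Summing over the potential-free cubes, we obtain for large $L$

$$
e^{-CM}\le\int_0^E\frac{dN(E')}{E'}\le N(E)^{1/2}\Big(\int_0^1\frac{dN(E')}{E'^2}\Big)^{1/2}.
$$

The last integral is bounded by (4). Thus $N(E)\ge e^{-C'/E}$ along a geometric sequence of energies, and by monotonicity for all small $E$. This completes the proof of the Theorem.

## 5. Conclusion

With the disorder treated exactly, Hartree–Fock theory still has the three phases found by Graham & Pelster [2009]. Their properties differ from the replica solution in three ways.

1. **The glass begins earlier.** The gap closes exactly at $\mu=2gn_c(T)$, measured from the bottom of the potential. The replica solution puts this transition near $\hat\mu=\bar V$. In the regime of (d), that is instead where the glass ends and condensation begins.
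2. **The low-energy spectrum is a Griffiths tail.** The replica law $N(E)\propto E^{3/2}$ is excluded by (4). In the regime of (e), the upper and lower bounds match and give $\ln N(E)\asymp-1/E$, the form predicted by Bray & Moore [1982]. The lower bound comes from rare, internally coherent droplets whose volume is of order $1/E$.
3. **There is no Edwards–Anderson order without a condensate.** This conclusion extends beyond mean-field theory. The exact many-body density matrix is also nonnegative, by the Feynman–Kac formula, and satisfies $\gamma(x,y)^2\le n(x)n(y)$. The Cauchy–Schwarz inequality then gives $(q+n_0)^4\le n_0\,L^{-3}\int\overline{n^3}$. So $n_0\to0$ forces $q\to0$ whenever this third moment stays bounded.

The density also has no jump. This is a statement about the gauge-invariant equations (1). Graham & Pelster omit the exchange energy within the condensate, which produces a first-order transition even without disorder. The two treatments of the interaction agree when their background field vanishes.

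Several questions remain open. We have not shown that $\mu_-=\mu_+$, and we have not computed the superfluid density. Our potentials are bounded, so the white-noise limit is not covered. Apart from the inequality in item 3, all results concern Hartree–Fock theory rather than the full many-body problem.

## References

Agmon, S. [1982] *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press).

Aizenman, M. & Molchanov, S. [1993] *Commun. Math. Phys.* **157**, 245.

Arnold, D.N., David, G., Jerison, D., Mayboroda, S. & Filoche, M. [2016] *Phys. Rev. Lett.* **116**, 056602.

Boccato, C., Kerner, J., Pechmann, M. & Spitzer, W. [2026] arXiv:2606.30277.

Bray, A.J. [1987] *Phys. Rev. Lett.* **59**, 586.

Bray, A.J. & Moore, M.A. [1982] *J. Phys. C* **15**, L765.

Chayes, J.T., Chayes, L. & Durrett, R. [1988] *Probab. Theory Relat. Fields* **77**, 307.

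Ducatez, R. [2016] arXiv:1602.02896.

Falco, G.M., Nattermann, T. & Pokrovsky, V.L. [2009] *Phys. Rev. B* **80**, 104515.

Feynman, R.P. [1954] *Phys. Rev.* **94**, 262.

Fisher, M.P.A., Weichman, P.B., Grinstein, G. & Fisher, D.S. [1989] *Phys. Rev. B* **40**, 546.

Gilbarg, D. & Trudinger, N.S. [2001] *Elliptic Partial Differential Equations of Second Order* (Springer).

Graham, R. & Pelster, A. [2009] "Order via Nonlinearity in Randomly Confined Bose Gases," *Int. J. Bifurcation and Chaos* **19**, 2745; arXiv:cond-mat/0508306.

Grimmett, G.R., Kesten, H. & Zhang, Y. [1993] *Probab. Theory Relat. Fields* **96**, 33.

Hertz, J.A., Fleishman, L. & Anderson, P.W. [1979] *Phys. Rev. Lett.* **43**, 942.

Hoffmann-Ostenhof, M. & Hoffmann-Ostenhof, T. [1977] *Phys. Rev. A* **16**, 1782.

Huang, K. & Meng, H.-F. [1992] *Phys. Rev. Lett.* **69**, 644.

Khellil, T. & Pelster, A. [2015] arXiv:1511.08882.

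Kirsch, W. & Martinelli, F. [1983] *Commun. Math. Phys.* **89**, 27.

Kirsch, W. & Simon, B. [1987] *J. Funct. Anal.* **75**, 396.

Lee, D.K.K. & Gunn, J.M.F. [1990] *J. Phys.: Condens. Matter* **2**, 7753.

Lye, J.E. et al. [2005] *Phys. Rev. Lett.* **95**, 070401.

Matos, R. & Schenker, J. [2019] arXiv:1906.10800.

OpenAI [2026] "Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas," preprint, github.com/openai/math.

Seiringer, R. & Warzel, S. [2016] *New J. Phys.* **18**, 035002.

Simon, B. [1982] *Bull. Amer. Math. Soc.* **7**, 447.

Wong, G.K.S., Crowell, P.A., Cho, H.A. & Reppy, J.D. [1990] *Phys. Rev. Lett.* **65**, 2410.
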